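\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\qh}{\hat{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wT}{\omega_{\mathrm{T}}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\BB}{\mathbf{B}}

\title{Quantum corrections to jet broadening beyond the harmonic approximation in a weakly coupled QGP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the quantum correction to $\qh$ at relative order $\cO(g^2)$ in a weakly coupled quark-gluon plasma to next-to-leading logarithmic accuracy. We keep the Coulomb logarithm and allow any transverse momentum cutoff $\mu\gg m_D$. Earlier results in this setting were double-logarithmic and used the harmonic oscillator approximation. We solve the LPM resummation equation for the radiated gluon by matched asymptotic expansions and join the solution to the semi-collinear and hard regions, so that no boundary of the logarithmic phase space is left free. For $\mu\lesssim T$ the leading term lies between $5/8$ and $2/3$ of the harmonic estimate made with the leading-order $\qh(\mu)$. For $\mu\gg T$ the minimum formation time becomes calculable and equals $0.41/T$ in three-flavour QCD. We also determine the scale at which the quantum correction overtakes the classical one.
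\end{abstract}

\section{Introduction}

A jet crossing the quark-gluon plasma (QGP) undergoes \emph{transverse momentum broadening}. For a parton of energy $E\gg T$ and Casimir $C_R$ moving along $z$, the strength of this effect is measured by
\begin{equation}
\qh(\mu)=\int^{\mu}\frac{d^2k}{(2\pi)^2}\,k^2\,\cC(k),\qquad \cC(k)\equiv(2\pi)^2\frac{d\Gamma}{d^2k},
\end{equation}
where $k\equiv k_\perp$ is the momentum transfer and $\mu$ is a cutoff. We write $\cC_0$ and $\qh_0$ for the leading-order (LO) quantities of an \emph{adjoint} parton. From \cite{AGZ,AX},
\begin{equation}
\qh_0(\rho)=\begin{cases}
\kappa\ln(\rho^2/m_D^2), & m_D\ll\rho\ll T,\\[2pt]
\kappa\ln(k_T^2/m_D^2)+\kappa_h\ln(\rho^2/k_T^2), & \rho\gg T.
\end{cases}
\label{eq:LO}
\end{equation}
Here $m_D^2=g^2T^2(N_c/3+N_f/6)$, the scale $k_T\sim T$ encodes the constant found in \cite{AX}, and
\begin{equation}
\kappa=\alpha_sC_ATm_D^2,\qquad \kappa_h=\alpha_sC_Ag^2\cN,\qquad \cN=\frac{\zeta(3)}{\pi^2}\Big(2N_c+\frac32N_f\Big)T^3 .
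\end{equation}
The coupling is evaluated at a scale of order $T$.

Two classes of corrections are known. \emph{Classical corrections} come from the Matsubara zero mode. They are described by Electrostatic QCD (EQCD), can be computed on the lattice \cite{PRS,MS}, and begin with Caron-Huot's $\cO(g)$ term \cite{CH},
\begin{equation}
\delta\qh_{\rm cl}=\tfrac12\,\alpha_s^2C_RC_AT^2m_D\,\big(3\pi^2+10-4\ln2\big).
\label{eq:cl}
\end{equation}
\emph{Quantum corrections} come from the recoil against a radiated gluon of energy $\omega\equiv k^+$ and formation time $\tau\equiv\omega/k^2$. They are $\cO(g^2)$ but carry a double logarithm \cite{LMW,BDIM}. Liou, Mueller and Wu also found the single logarithms for a medium of independent scatterers \cite{LMW} (see also \cite{Arnold}). They used the \emph{harmonic oscillator approximation} (HOA), in which $\qh_0$ is a constant. The scale dependence of $\qh_0$ has been included in the double-logarithmic evolution \cite{BMT,Iancu,IT,BD}, and the long-time asymptotics of that evolution is known beyond leading order \cite{CMT}. These works do not treat the thermal population of the radiated gluon.

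Ghiglieri and Weitz \cite{GW,Weitz} included this population and found, for $\sqrt{g}\,T\ll\mu<T$,
\begin{equation}
\delta\qh(\mu)_{\rm dlog}=\frac{\alpha_sC_R}{4\pi}\,\qh_0\ln^2\frac{\mu^4}{\qh_0\wT},\qquad \wT=2\pi Te^{-\gamma_E}.
\label{eq:GW}
\end{equation}
To our knowledge this remains the best result for a weakly coupled QGP. It does not specify the scale at which $\qh_0$ is evaluated, and by Eq.~\eqref{eq:LO} that choice affects even the leading coefficient. The single logarithms are also incomplete. Removing the HOA requires the solution of an LPM resummation equation, which was left open in \cite{GW,Weitz}.

Here we solve that equation to the required order and complete the calculation at next-to-leading logarithmic (NLL) accuracy. The result is Eq.~\eqref{eq:main}. To state its accuracy, let
\begin{equation}
\ell\equiv\ln(\mu^2/m_D^2)\gg1,\qquad \alpha_s\ell^2\ll1,\qquad E\gg\mu^4/\qh_0 .
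\end{equation}
Since $\qh_0(\mu)\sim\kappa\ell$, the double logarithm is really $\alpha_s\kappa\ell^3$. We obtain all terms of order $\alpha_s\kappa\ell^3$, $\alpha_s\kappa\ell^2\ln\ell$ and $\alpha_s\kappa\ell^2$. The remainder is $\cO(\alpha_s\kappa\ell)$, a correction of relative order $\alpha_s$ with no logarithmic enhancement.

We use the standard separation of scales of thermal perturbation theory. In particular, loops whose momenta are all of order $T$ give no large logarithms, and the zero-mode sector is counted as classical to all orders. The other inputs are the LPM equation, the semi-collinear rate and collinear factorisation, each stated where it is used.

\section{Logarithmic Corrections and Multiple Scattering}
\label{sec:LPM}

\subsection{The resummation equation}

It is convenient to work with a dipole of size $b$,
\begin{equation}
\cC(b)\equiv\int\frac{d^2k}{(2\pi)^2}\big(1-e^{i\mathbf{k}\cdot\bb}\big)\,\cC(k)\equiv\frac{b^2}{4}\,Q(b).
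\end{equation}
If $\qh(\mu)=\mu^{2\epsilon}$, the integral gives
\begin{equation}
Q(b)=\Big(\frac{4}{b^2}\Big)^{\epsilon}\frac{\Gamma(1+\epsilon)}{(1-\epsilon)^2\,\Gamma(1-\epsilon)}=\mu_b^{2\epsilon}\big[1+\epsilon^2+\dots\big],\qquad \mu_b\equiv\frac{2e^{1-\gamma_E}}{b}.
\label{eq:mellin}
\end{equation}
For functions that vary logarithmically, $Q(b)$ and $\qh(\mu_b)$ therefore differ only by second and higher derivatives with respect to $\ln\mu^2$. For the radiative correction this difference is $\cO(\alpha_s\kappa\ell)$ and can be dropped. At LO, $Q_0(b)=\qh_0(\mu_b)$ up to power corrections, except at $b\sim1/m_D$ and $b\sim1/T$, where the difference is $\cO(\kappa)$. The derivative $dQ_0/d\ln b$ is $\cO(\kappa)$ everywhere.

When collisions are instantaneous, one soft gluon at transverse position $\BB$ corrects the dipole kernel as described in \cite{LMW,Iancu}, with the thermal modifications given in Sec.~5 of \cite{GW}. After integration over the gluon's lifetime, the correction is
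\begin{gather}
\delta\cC(b)=\alpha_sC_R\int\frac{d\omega}{\omega}\,[1+2n_{\rm B}(\omega)]\,\re F,\qquad
F=\frac{1}{\omega^2}\Big\langle J_i\Big|\frac{1}{iK/2\omega+V}-\frac{1}{iK/2\omega}\Big|J_i\Big\rangle,
\label{eq:LPM}\\
K=-\nabla_B^2+m_\infty^2,\qquad V=\tfrac12\big[\cC_0(B)+\cC_0(|\BB-\bb|)-\cC_0(b)\big],
\end{gather}
where $J_i=\partial_i[\delta^2(\BB)-\delta^2(\BB-\bb)]$ and $m_\infty^2=m_D^2/2$. Define the free and interacting gluon fields $\psi_i=K^{-1}J_i$ and $\Psi_i=(K-2i\omega V)^{-1}J_i$. The resolvent identity gives
\begin{equation}
F=4\int d^2B\,\psi_iV\Psi_i=4\langle\psi_i|V|\psi_i\rangle+8i\omega\,\langle V\psi_i|(K-2i\omega V)^{-1}|V\psi_i\rangle .
\label{eq:F}
\end{equation}

The term $2T/\omega$ in the statistical factor is the zero mode, which EQCD already contains. We return to it in Sec.~\ref{sec:classical}. The quantum correction is obtained with the remaining weight,
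\begin{equation}
w(\omega)\equiv1+2n_{\rm B}(\omega)-\frac{2T}{\omega}=\sum_{n\geq1}\frac{4T\omega}{\omega^2+\omega_n^2},\qquad
\int_0^{\Lambda}\frac{d\omega}{\omega}\,w=\ln\frac{\Lambda}{\wT}+\cO\Big(\frac{T}{\Lambda}\Big),
\label{eq:w}
\end{equation}
where $\omega_n=2\pi nT$. The last integral follows from Eq.~(3.10) of \cite{GW}.

\subsection{Solution for a small dipole}

Let $b\ll1/m_D$ and $\omega_b\equiv1/(Q_0(b)\,b^4)$. We first consider $T\ll\omega\ll\omega_b$, and define a length $r_\omega$ by
\begin{equation}
r_\omega^2=\frac{4e^{-\gamma_E}}{\sqrt{\omega Q_\omega/2}},\qquad Q_\omega\equiv Q_0(r_\omega).
\label{eq:rw}
\end{equation}
This is the distance at which the kinetic and potential terms balance. It obeys $b\ll r_\omega\ll1/m_D$, so the mass is a power correction. We split the $B$ integral in Eq.~\eqref{eq:F} at a radius $R$ with $b\ll R\ll r_\omega$.

\paragraph{Inner region.} For $B<R$ we have $\Psi_i\simeq\psi_i$ and $\psi_i\psi_i=b^2/[4\pi^2B^2(\BB-\bb)^2]$, which is the BFKL dipole kernel \cite{Mueller}. Take $Q_0\propto r^{-2\epsilon}$. The integral over the whole plane is then $b^2\chi(\epsilon)Q_0(b)/4\pi$, where the BFKL eigenvalue is $\chi(\epsilon)=1/\epsilon+2\zeta(3)\epsilon^2+\dots$. The part with $B>R$ is $b^2Q_0(R)/(4\pi\epsilon)$. Subtracting it,
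\begin{equation}
F_{\rm in}=\frac{b^2}{4\pi}\bigg[\int_{b^2}^{R^2}\frac{dr^2}{r^2}\,Q_0(r)+\Big(\chi(\epsilon)-\frac1\epsilon\Big)Q_0(b)\bigg].
\label{eq:in}
\end{equation}
By linearity this holds for general $Q_0$ with $\epsilon\to-d/d\ln b^2$. The last term begins with two derivatives. It vanishes where $Q_0$ is linear in $\ln b$, and is $\cO(\kappa)$ otherwise.

\paragraph{Outer region.} For $B>R$ the dipole is pointlike and $V=\cC_0(B)$. With $\mathbf n=\BB/B$, the free field is a pure $d$-wave,
\[
\psi_i=\frac{2n_i\,\mathbf n\cdot\bb-b_i}{2\pi B^2}.
\]
Writing $\Psi_i=\psi_i\,u(B)$ gives
\begin{equation}
u''-\frac3r\,u'=-\frac{i\omega}{2}\,Q_0(r)\,r^2u,\qquad F_{\rm out}=\frac{b^2}{4\pi}\int_{R^2}^\infty\frac{dr^2}{r^2}\,Q_0(r)\,u(r),
\end{equation}
with $u(0)=1$ and $u(\infty)=0$. We expand in $\Delta Q(r)\equiv Q_0(r)-Q_\omega$. This expansion about a self-consistent oscillator was developed for splitting rates in \cite{AD,MT}, and its use here was suggested in \cite{Weitz}.

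At zeroth order the solution is
\[
u_0=yK_1(y),\qquad y=\tfrac12r^2\sqrt{-i\omega Q_\omega/2},
\]
and the integral is $Q_\omega K_0(y|_{r=R})\simeq Q_\omega[\ln(r_\omega^2/R^2)+i\pi/4]$. The constant in Eq.~\eqref{eq:rw} was chosen to give this form. By Eq.~\eqref{eq:LPM}, a change $\Delta V$ of the potential changes $F$ at first order by $4\int d^2B\,\Psi_i\Delta V\Psi_i$. Hence
\begin{equation}
F_{\rm out}=\frac{b^2}{4\pi}\bigg[Q_\omega\Big(\ln\frac{r_\omega^2}{R^2}+\frac{i\pi}{4}\Big)+\int_{R^2}^\infty\frac{dr^2}{r^2}\,\Delta Q(r)\,u_0^2+\dots\bigg].
\label{eq:out}
\end{equation}
Now $\Delta Q=\cO(\kappa\,|\ln r/r_\omega|)$. Also $u_0^2=1+\cO(y^2\ln y)$ at small $y$, and $u_0$ decays exponentially at large $|y|$. Replacing $u_0^2$ by $\theta(r_\omega-r)$ thus costs only $\cO(\kappa)$. Terms with two or more insertions of $\Delta Q$ converge as $R\to0$. They are dominated by $r\sim r_\omega$ and are $\cO(\kappa^2/Q_\omega)$.

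Adding Eqs.~\eqref{eq:in} and \eqref{eq:out}, the radius $R$ cancels:
\begin{equation}
\re F=\frac{b^2}{4\pi}\bigg[\int_{b^2}^{r_\omega^2}\frac{dr^2}{r^2}\,Q_0(r)+\cO(\kappa)\bigg].
\label{eq:Fsol}
\end{equation}
Corrections to the matching are suppressed by powers of $b/r_\omega$ and $m_Dr_\omega$, so they matter only at the ends of the $\omega$ range. As a check, for constant $Q_0$ the bracket becomes $Q_0\ln[4e^{-\gamma_E}/(b^2\sqrt{\omega Q_0/2})]$. This is the sum of Eqs.~(29) and (34) of \cite{LMW}, whose quark $\qh$ is $Q_0/2$. Those equations were derived by a different method, in the time domain.

\paragraph{The lower end.} For $\omega\lesssim T$ we bound the second term of Eq.~\eqref{eq:F}. Since $V$ is real and $K\geq m_\infty^2$, the resolvent has norm at most $1/m_\infty^2$. Moreover $\|V\psi\|^2=\cO(\kappa^2b^2/m_D^2)$. The second term is therefore
\[
\cO(\omega\kappa^2b^2/m_D^4)=\cO(\kappa b^2\omega/T).
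\]
The first term is cut off at $B\sim1/m_D$, where $Q_0=\cO(\kappa)$. So Eq.~\eqref{eq:Fsol} still holds, with $r_\omega$ replaced by $1/m_D$.

\paragraph{The upper end.} For $\omega\sim\omega_b$ the only length is $b$, and $F=\cO(b^2Q_0(b))$. For $\omega\gg\omega_b$ the gluon stays within a distance $d\sim(\omega Q_0b)^{-1/3}$ of either source, where $V$ is linear. Then $F=\cO(1/\omega d^2)=\cO(b^2Q_0(\omega_b/\omega)^{1/3})$. The whole range $\omega\gtrsim\omega_b$ thus contributes $\cO(\alpha_s\kappa\ell)$ to $\delta Q$.

This last contribution depends on how very long lifetimes are regulated. Because $V<0$ between the two sources, the lifetime integral diverges at large $\omega$, and Eq.~\eqref{eq:LPM} defines it through the resolvent. One may instead cut it at the medium length $L\sim\mu^2/\qh_0$, as in \cite{LMW}. That introduces no new scale and changes only the $\cO(\alpha_s\kappa\ell)$ term.

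\paragraph{The energy integral.} We insert Eq.~\eqref{eq:Fsol} into Eq.~\eqref{eq:LPM} with the weight $w$, and change variables to $k=2e^{1-\gamma_E}/r$. By Eq.~\eqref{eq:rw}, the condition $r<r_\omega$ becomes $\omega<k^2\tau_{\max}(k)$, where
\begin{equation}
\tau_{\max}(k)=\frac{c\,k^2}{\qh_0(k)},\qquad c\equiv2e^{2\gamma_E-4}\simeq0.116 .
\label{eq:taumax}
\end{equation}
The $\cO(\kappa)$ error in Eq.~\eqref{eq:Fsol} is integrated over a range $\cO(\ell)$ of $\ln\omega$. Doing the $\omega$ integral first with Eq.~\eqref{eq:w}, and then using Eq.~\eqref{eq:mellin}, we find
\begin{equation}
\delta\qh_{\rm inst}(\mu)=\frac{\alpha_sC_R}{\pi}\int_{m_D^2}^{\mu^2}\frac{dk^2}{k^2}\,\qh_0(k)\ln\frac{k^2\tau_{\max}(k)}{\wT}+\cO(\alpha_s\kappa\ell).
\label{eq:inst}
\end{equation}
This covers single, few and multiple scatterings together.

\section{Single Scattering and the Thermal Scale}
\label{sec:single}

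The instantaneous approximation fails for $\tau\lesssim1/m_D$. Since $\tau_{\max}\gtrsim1/g^2T$, this happens only deep in the single scattering regime. We can therefore correct Eq.~\eqref{eq:inst} at first order in the number of collisions. It is useful to define $X(k)$ by
\begin{equation}
\delta\cC(k)=\frac{4\alpha_sC_R}{k^4}\,X(k),\qquad \delta\qh(\mu)=\frac{\alpha_sC_R}{\pi}\int^{\mu^2}\frac{dk^2}{k^2}\,X(k).
\end{equation}
For $\tau\ll\tau_{\max}$, Eq.~\eqref{eq:Fsol} corresponds to $dX=w\,\qh_0(k)\,d\omega/\omega$. This is the usual single scattering rate, with the scale of $\qh_0$ now fixed to be $k$.

\subsection{The semi-collinear region}

To put the gluon on shell, the medium must supply a momentum $l^-\equiv l^0-l^z=1/2\tau$. For $l^-\ll T$ and a soft kick $l_\perp\ll k$, the \emph{semi-collinear} rate \cite{photon,GMT,GW} is obtained by replacing the soft part of $\qh_0$ with
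\begin{equation}
g^2C_AT\int\frac{d^2l_\perp}{(2\pi)^2}\bigg[\frac{m_D^2\,l_\perp^2}{(l_\perp^2+l^{-2})(l_\perp^2+l^{-2}+m_D^2)}+\frac{2l^{-2}}{l_\perp^2+l^{-2}}\bigg],\qquad l^{-2}\equiv(l^-)^2 .
\label{eq:semi}
\end{equation}
The second term is a limit of the $2\leftrightarrow2$ processes already counted at LO, and must be subtracted \cite{GW}. The first differs from its value at $l^-=0$ by a convergent integral, which equals $-\kappa D$ with
\begin{equation}
D=\ln(1+x)+x\ln\Big(1+\frac1x\Big),\qquad x=\frac{1}{4m_D^2\tau^2}.
\end{equation}
That integral is dominated by $l_\perp\lesssim\max(m_D,l^-)\ll k$, so Eq.~\eqref{eq:semi} is valid where we use it. The limits of $D$ are
\begin{equation}
D\simeq2\ln\frac{\tau_D}{\tau}\quad(\tau\ll\tau_D),\qquad D=\cO(x\ln x)\quad(\tau\gg\tau_D),\qquad \tau_D\equiv\frac{\sqrt e}{2m_D}.
\end{equation}
The logarithms generated by this $l^-$ dependence were first discussed in Sec.~4 of \cite{GW}, as subleading terms. Once the Coulomb logarithm is counted, they enter at leading order.

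For $k\ll T$ we must add $-\kappa\int(d\omega/\omega)\,wD$ to $X$. Write $\ln_+x\equiv\max(\ln x,0)$. The difference $D-2\ln_+(\tau_D/\tau)$ is integrable in $\ln\omega$, so dropping it costs $\cO(\kappa)$. The difference $w-\theta(\omega-\wT)$ falls as a power at both ends, and its integral over $\ln\omega$ vanishes by Eq.~\eqref{eq:w}. Integrated against a function of bounded slope, it too costs $\cO(\kappa)$. Hence
\begin{equation}
X_{\rm semi}(k)=-\kappa\ln_+^2\frac{k^2\tau_D}{\wT}+\cO(\kappa),\qquad k\ll T.
\label{eq:Xsemi}
\end{equation}
Here the gluons that matter have $l^-\lesssim k^2/T\ll T$, so no further region is needed.

\subsection{The hard region}

For $k\gtrsim T$, the transfer $l^-$ reaches the thermal scale before $\omega$ drops to $T$. We split the phase space at a time $\tau_1$, with $\tau_1T$ a large number independent of $g$. For $\tau>\tau_1$ we have $w\simeq1$, and the preceding results give
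\begin{equation}
X_>=\qh_0(k)\ln\frac{\tau_{\max}(k)}{\tau_1}-\kappa\ln^2\frac{\tau_D}{\tau_1},
\label{eq:Xlong}
\end{equation}
to the accuracy of Eq.~\eqref{eq:inst}. For $\tau<\tau_1$ and $k\sim T$ all scales are hard. This corner spans an $\cO(1)$ range of $\ln k$ and contributes only to the remainder.

For $\tau<\tau_1$ and $k\gg T$ we use collinear factorisation \cite{CSS}. The idea of crossing the short-time boundary with a gluon distribution is due to \cite{LMW}, and thermal parton distributions were applied to $\qh$ in \cite{CSW}. Let $f_s(p^-;k)$ be the flux of partons of species $s$ and Casimir $C_s$, resolved at the scale $k$. A parton that recoils with transverse momentum $k$ has $\tau=1/2p^-$. Therefore
\begin{equation}
\cC_<(k)=\frac{g^4(k)\,C_R}{k^4}\,\big[\cN(k)+\cO(\alpha_s)\big],\qquad
\cN(k)=\sum_s\frac{C_s}{N_c^2-1}\int_{1/2\tau_1}^\infty dp^-f_s(p^-;k).
\label{eq:fact}
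\end{equation}
By boost invariance and dimensional analysis, the $\cO(\alpha_s)$ coefficient function depends only on $p^-\tau_1$ once the factorisation and renormalisation scales are set to $k$. At a scale of order $T$, the flux is that of a free gas with degeneracies $\nu_s$,
\begin{equation}
f_s\,dp^-=\nu_s\,n_s(p)\,(1-\cos\theta)\,\frac{d^3p}{(2\pi)^3},\qquad p^-=p(1-\cos\theta).
\label{eq:flux}
\end{equation}
Its $\cO(\alpha_s)$ corrections at $p^-\sim T$ contain no $\ln m_D$. Indeed, its moments are thermal expectation values of local twist-two operators, which are infrared finite at this order. All large logarithms in Eq.~\eqref{eq:fact} thus come from DGLAP evolution and the running coupling.

With $z_1=1/(2\tau_1p^-)\ll1$, the splitting functions integrate to
\begin{align}
\int_{z_1}^1dz\,P_{qq}&\simeq0, & \int_{z_1}^1dz\,P_{gq}&\simeq2C_F\Big(\ln\frac1{z_1}-\frac34\Big),\nonumber\\
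2N_f\int_{z_1}^1dz\,P_{qg}&\simeq\frac{2N_f}{3}, & \int_{z_1}^1dz\,P_{gg}&\simeq2C_A\Big(\ln\frac1{z_1}-\frac{11}{12}\Big)-\frac{N_f}{3}.
\end{align}
Weighting each daughter by its Casimir and using $2C_F-C_A=-1/N_c$, we get
\begin{equation}
\frac{d\cN(k)}{d\ln k^2}=\frac{\alpha_sC_A}{\pi}\,\cN\sum_{s=q,g}\eta_s\big[\langle\ln2\tau_1p^-\rangle_s-A_s\big]\equiv\frac{\alpha_sC_A}{\pi}\,\cN\ln\frac{\tau_1}{\tau_T}.
\label{eq:dglap}
\end{equation}
Here $A_q=3/4$ and $A_g=11/12+N_f/6N_c^3$. The fractions of $\cN$ carried by quarks and gluons are $\eta_q=3N_f/(4N_c+3N_f)$ and $\eta_g=1-\eta_q$.

The averages are taken with Eq.~\eqref{eq:flux}. The angular integral gives $\langle\ln(1-\cos\theta)\rangle=\ln2-\frac12$. The radial one gives $\langle\ln(p/T)\rangle=\frac32-\gamma_E+\zeta'(3)/\zeta(3)$ for gluons, and $\frac13\ln2$ more for quarks. The time $\tau_T$ defined by Eq.~\eqref{eq:dglap} therefore satisfies
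\begin{equation}
\ln\frac{1}{4T\tau_T}=1-\gamma_E+\frac{\zeta'(3)}{\zeta(3)}-\eta_g\Big(\frac{11}{12}+\frac{N_f}{6N_c^3}\Big)-\eta_q\Big(\frac34-\frac{\ln2}{3}\Big).
\label{eq:tauT}
\end{equation}
For $N_c=N_f=3$ this is $\tau_T\simeq0.41/T$. Including the running coupling, with $\beta_0=\frac{11}{3}N_c-\frac23N_f$, we obtain
\begin{equation}
X_<=\kappa_h\ln\frac{k^2}{T^2}\,\Big[\ln\frac{\tau_1}{\tau_T}-\frac{\beta_0}{2C_A}\Big]+\kappa\,\varphi(\tau_1T),
\label{eq:Xshort}
\end{equation}
where $\varphi$ depends on neither $k$ nor $m_D$.

The cancellation of $\tau_1$ provides a check. From Eqs.~\eqref{eq:LO} and \eqref{eq:Xlong},
\begin{equation}
\frac{dX_>}{d\ln\tau_1}=-\kappa_h\ln\frac{k^2}{k_T^2}-\kappa\ln\frac{4k_T^2\tau_1^2}{e}.
\end{equation}
The Debye mass has dropped out, as it must if a hard contribution is to cancel this derivative. The $\ln k^2$ term cancels against Eq.~\eqref{eq:Xshort}, and what remains fixes $\varphi$ up to a constant. So, up to $\cO(\kappa)$, the sum $X_>+X_<$ equals Eq.~\eqref{eq:Xlong} at $\tau_1=\tau_T$ plus the $\beta_0$ term.

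\subsection{Sum of the regions}

Combining Eqs.~\eqref{eq:inst}, \eqref{eq:Xsemi}, \eqref{eq:Xlong} and \eqref{eq:Xshort}, we find for any $\mu\gg m_D$
\begin{equation}
\boxed{\;
\begin{aligned}
\delta\qh(\mu)=\frac{\alpha_sC_R}{\pi}\bigg\{&\int_{m_D^2}^{\mu^2}\frac{dk^2}{k^2}\bigg[\qh_0(k)\ln\frac{\tau_{\max}(k)}{\tau_{\min}(k)}-\kappa\ln_+^2\frac{\tau_D}{\tau_{\min}(k)}\bigg]\\
&-\frac{\beta_0\kappa_h}{4C_A}\ln_+^2\frac{\mu^2}{T^2}+\cO(\kappa\ell)\bigg\},
\end{aligned}\;}
\label{eq:main}
\end{equation}
where
\begin{equation}
\tau_{\max}(k)=\frac{2e^{2\gamma_E-4}\,k^2}{\qh_0(k)},\qquad \tau_{\min}(k)=\max\Big(\frac{\wT}{k^2},\,\tau_T\Big),\qquad \tau_D=\frac{\sqrt e}{2m_D},
\end{equation}
and $\tau_T$ is given by Eq.~\eqref{eq:tauT}. Changing the integrand by $\cO(\kappa\ell)$ over an $\cO(1)$ range of $\ln k$ affects only the remainder. We may therefore use the asymptotic forms \eqref{eq:LO} throughout and switch between the two regimes at $k=k_T$.

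For $\mu\lesssim T$ the integral gives
\begin{equation}
\delta\qh(\mu)=\frac{\alpha_sC_R\kappa}{\pi}\bigg\{\frac23\,\ell^3+\frac{\ell^2}{2}\bigg[\ln\frac{2m_D^4}{\kappa\,\ell\,\wT}+2\gamma_E-\frac72\bigg]-\frac13\ln_+^3\frac{\sqrt e\,\mu^2}{2m_D\wT}+\cO(\ell)\bigg\}.
\label{eq:low}
\end{equation}
For $\mu\gg T$, with $h\equiv\ln(\mu^2/k_T^2)$, it gives
\begin{align}
\delta\qh(\mu)=\delta\qh(k_T)+\frac{\alpha_sC_R}{\pi}\bigg\{&\frac{\kappa_h}{3}\,h^3+\frac{h^2}{2}\Big[\qh_0(k_T)-\frac{\beta_0\kappa_h}{2C_A}\Big]-\kappa\,h\ln^2\frac{\tau_D}{\tau_T}\nonumber\\
&+\bigg[\frac{q^2}{2\kappa_h}\ln\frac{\sqrt e\,c\,k_T^2}{\tau_T\,q}\bigg]_{q=\qh_0(k_T)}^{q=\qh_0(\mu)}+\cO(\kappa\ell)\bigg\},
\label{eq:high}
\end{align}
where $\delta\qh(k_T)$ is taken from Eq.~\eqref{eq:low}.

To recover Eq.~\eqref{eq:GW}, take $\mu<T$, hold $\qh_0$ constant, drop $D$ and integrate over the region $\tau_{\max}>\tau_{\min}$. The result is $(\alpha_sC_R/4\pi)\,\qh_0\ln^2(c\mu^4/\qh_0\wT)$. Even within the HOA, then, the NLL terms reduce the argument of the double logarithm by a factor $1/c\simeq8.6$.

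Beyond the HOA the leading coefficient changes as well. Evaluated with $\qh_0(\mu)$, Eq.~\eqref{eq:GW} would give $\ell^3$ in the braces of Eq.~\eqref{eq:low}. The actual leading term is $\frac23\ell^3$ for $\mu\lesssim\sqrt g\,T$, and it falls to $\frac58\ell^3$ at $\mu\sim T$. The condition $\mu\gg\sqrt g\,T$ is not needed for the logarithms to appear. That scale marks the onset of the last term of Eq.~\eqref{eq:low}.

\section{Relation to Classical Corrections}
\label{sec:classical}

We now examine the term $2T/\omega$ that was removed in Eq.~\eqref{eq:w}. Ref.~\cite{GW} showed that its power-law dependence on an infrared cutoff $\omega_{\rm IR}$ cancels against the soft calculation of \cite{CH}. We add that multiple scattering generates no logarithms from this term. The argument applies the light-cone analyticity of \cite{CH} to the LPM equation.

For $\omega\ll\omega_b$, the second term of Eq.~\eqref{eq:F} can be evaluated for a point dipole, for which $V=\cC_0(B)\geq0$. It then reads
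\[
4\,\langle V^{1/2}\psi_i|\,i\omega A\,(1-i\omega A)^{-1}|V^{1/2}\psi_i\rangle,\qquad A=2V^{1/2}K^{-1}V^{1/2}.
\]
The operator $A$ is positive. Labelling its spectrum by $1/\lambda$, the spectral theorem gives
\begin{equation}
F(\omega)=F(0)-\int_0^\infty d\sigma(\lambda)\,\frac{\omega}{\omega+i\lambda},\qquad d\sigma\geq0 .
\end{equation}
Here $\int d\sigma/\lambda=8\langle V\psi_i|K^{-1}|V\psi_i\rangle=\cO(\kappa b^2/T)$, by the estimate used for the lower end in Sec.~\ref{sec:LPM}. The $\omega$ integrals are now elementary. For $\omega_{\rm IR}\ll T$ and $\omega_n\ll\omega_b$,
\begin{align}
\int_{\omega_{\rm IR}}^\infty\frac{2T\,d\omega}{\omega^2}\,\re F&\simeq\frac{2T}{\omega_{\rm IR}}\,F(0)-\pi T\int\frac{d\sigma}{\lambda},\label{eq:zero}\\
\int_0^\infty\frac{4T\,d\omega}{\omega^2+\omega_n^2}\,\re F&\simeq\frac{F(i\omega_n)}{n}.\label{eq:nonzero}
\end{align}
The zero mode, Eq.~\eqref{eq:zero}, gives a power of the cutoff and a $\mu$-independent term of order $\alpha_s\kappa$ in $\qh$. The logarithms of Eq.~\eqref{eq:inst} all come from the non-zero modes, Eq.~\eqref{eq:nonzero}, each of which involves the Hermitian operator $K+2\omega_nV$. In this form the scale $\wT$ arises from the harmonic sum $\sum_{n\leq N}1/n\simeq\ln(\omega_N/\wT)$.

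We can now compare the two classes of corrections. Writing $\delta\qh=\alpha_sC_R\kappa\,\mathcal L/\pi$ and using Eq.~\eqref{eq:cl},
\begin{equation}
\frac{\delta\qh}{\delta\qh_{\rm cl}}=\frac{2\,\mathcal L}{\pi(3\pi^2+10-4\ln2)}\,\frac{m_D}{T}\simeq0.017\,\frac{m_D}{T}\,\mathcal L .
\end{equation}
At $\mu\sim T$ the leading logarithm is $\mathcal L=5\ln^3(T/m_D)$, and the corresponding ratio is below $0.12$ for every $m_D<T$. For $h\gg\ln(1/g)$ we have instead $\mathcal L\simeq\kappa_hh^3/3\kappa$. As $g\to0$, the two corrections therefore become equal at
\begin{equation}
\ln\frac{\mu^2}{T^2}\simeq5.9\,\Big(\frac{T}{m_D}\Big)^{1/3}\qquad(N_c=N_f=3).
\end{equation}
At this point $\alpha_s\ell^2\sim g^{4/3}\ll1$, so the crossover lies within the range of validity of Eq.~\eqref{eq:main}.

\section{Conclusion and Outlook}

We have computed the $\cO(g^2)$ quantum correction to $\qh$ in a weakly coupled QGP at NLL accuracy, without the HOA and for cutoffs both below and above the temperature. The boundary with multiple scattering, the scale of $\qh_0$ and the minimum formation time are all determined. The result changes the leading coefficient of the harmonic estimate and supplies the next order in the logarithm. At weak coupling the classical correction dominates until $\ln(\mu/T)$ grows to order $g^{-1/3}$.

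The $\cO(\alpha_s\qh_0)$ remainder has not been computed. It requires the hard matching corrections and the region $\tau\sim\mu^2/\qh_0$, which depends on the length of the medium and on how the jet is produced. Our formulae are asymptotic in $\ell$, so this remainder may be significant at realistic couplings. For $\alpha_s\ell^2\gtrsim1$ the logarithms must be resummed, and Eq.~\eqref{eq:main} then provides the one-loop condition to which the evolution equations of \cite{BMT,Iancu,CMT} should be matched.

\end{document}
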